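\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Qch}{\mathsf{Qch}}
\newcommand{\Comod}{\mathsf{Comod}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\EEE}{\mathfrak{e}}
\newcommand{\III}{\mathfrak{i}}
\newcommand{\JJJ}{\mathfrak{j}}
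\newcommand{\MMM}{\mathfrak{m}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bbb}{\mathcal{B}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\ddd}{\mathcal{D}}
\newcommand{\mmm}{\mathcal{M}}
\newcommand{\nnn}{\mathcal{N}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\uuu}{\mathcal{U}}
\newcommand{\lra}{\longrightarrow}
\numberwithin{equation}{section}

\title{Twisted and abelian deformations of non-commutative stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh Van, Liu and Lowen proved that the twisted deformations of a quasi-compact semi-separated prestack $\aaa$ correspond bijectively to the abelian deformations of $\Qch(\aaa)$. Under their hypothesis, $\Qch(\aaa)$ is glued from compatible affine localizations. We remove both the compatibility condition and the localization condition. If a Grothendieck category over a field has a flat affine cover, then its deformations over every Artin local base are classified by the deformations of a single coring, and also by the twisted deformations of a single prestack on a poset with fifteen elements. This applies to all quasi-compact algebraic stacks with affine diagonal and to all locally coherent Grothendieck categories. In contrast, flatness of the restriction maps alone is not enough. We construct a presheaf of algebras with flat restriction maps, on a finite poset with meets, whose category of quasi-coherent modules has a flat deformation that does not come from any prestack with flat restrictions.
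\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k$ be a field and let $\aaa$ be a prestack of small $k$-linear categories on a small category $\uuu$. Descent data in the categories $\Mod(\aaa(U))$ form the category $\Qch(\aaa)$ of quasi-coherent modules. The prestack is called \emph{geometric} if the restriction functors $\Mod(\aaa(U)) \lra \Mod(\aaa(V))$ are exact, and in that case $\Qch(\aaa)$ is a Grothendieck category. One can deform $\aaa$ as a prestack, or one can deform $\Qch(\aaa)$ as an abelian category in the sense of Lowen and Van den Bergh \cite{LV}. The main theorem of Dinh Van, Liu and Lowen \cite[Thm.~5.10]{DLL} says that
\begin{equation}\label{eqpsi}
\Def_{\mathrm{tw}}(\aaa) \lra \Def_{\mathrm{ab}}(\Qch(\aaa)), \quad \bbb \longmapsto \Qch(\bbb)
\end{equation}
is a bijection if $\aaa$ is \emph{quasi-compact semi-separated (qcss)}. This means that
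\begin{enumerate}
\item $\uuu$ is a finite poset with binary meets;
\item the restriction functors are exact, with fully faithful right adjoints;
\item the resulting localizations commute, and their composites correspond to meets.
\end{enumerate}
These conditions model a Zariski cover of a scheme. Condition (3) excludes non-commuting localizations, and condition (2) excludes smooth covers of stacks.

Outside this class, the choice of $\aaa$ matters. For instance, the constant presheaf $k$ on the poset of faces of a triangulated $2$-sphere has $\Qch = \Mod(k)$. This category has no non-trivial deformations, whereas the first order twisted deformations of the presheaf are given by $H^2(S^2,k) = k$. We therefore ask which Grothendieck categories can be written as $\Qch(\aaa)$, with $\aaa$ geometric, in such a way that \eqref{eqpsi} is a bijection.

\subsection{Deformations of flat covers}
Following Kontsevich and Rosenberg \cite{KR}, a \emph{cover} of a Grothendieck category $\ccc$ is an adjoint pair of faithful exact functors
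$$p^{\ast}\colon \ccc \rightleftarrows \Mod(\AAA) \colon p_{\ast}$$
such that $p_{\ast}$ preserves direct sums. Equivalently, $\ccc$ is the category of comodules over a flat $\AAA$-coring $C$ with surjective counit. One thinks of $\ccc$ as a quasi-compact non-commutative stack with affine diagonal. Besides the categories treated in \cite{DLL}, the following have covers (\S\ref{parcovers}):
\begin{itemize}
\item categories covered by finitely many affine localizations, compatible or not;
\item $\Qch(X)$, for $X$ a quasi-compact algebraic stack with affine diagonal;
\item all locally coherent Grothendieck categories, with no separation hypothesis.
\end{itemize}

Put $\Omega = \Ker(C \lra \AAA)$. In \S\ref{seccover} we show that the obstruction to lifting $p$ to a deformation of $\ccc$ lies in $\Ext^2_{\AAA^e}(\Omega,\AAA)$, and that the freedom is $\Ext^1_{\AAA^e}(\Omega,\AAA)$ (Theorem \ref{thmobs}). We call $p$ \emph{rigid} if both groups vanish. Covers by affine localizations are always rigid, and so are \'etale covers of algebraic spaces. The usual cover of an orbifold need not be rigid. However, \emph{every cover has a rigid refinement} (Theorem \ref{thmrefine}).

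\subsection{Return to twisted deformations}
In \S\ref{secnerve} we associate to a cover $p$ a geometric prestack $\nnn_p$ on the poset of non-empty subsets of $\{0,1,2,3\}$, with $\Qch(\nnn_p) \cong \ccc$. In this prestack, intersections of charts are replaced by free products. Our main result (Theorem \ref{thmmain}) is that every category $\ccc$ with a cover has a cover $p$ for which the natural maps
\begin{equation}\label{eqmain}
\Def_{\mathrm{tw}}(\nnn_p) \lra \Def_{\mathrm{ab}}(\ccc) \longleftarrow \Def_{\mathrm{alg}}(\AAA, C)
\end{equation}
are bijections over every Artin local base. Any rigid cover will do. In particular, the class of categories with a cover is stable under abelian deformation.

\subsection{Arbitrary geometric prestacks}
The strongest statement one could hope for is that the same holds for $\ccc = \Qch(\aaa)$ whenever $\aaa$ is geometric, allowing any change of presentation. In \S\ref{seccounter} we show that this is false, even under condition (1). We construct a geometric presheaf of algebras $\aaa$ on a finite poset with meets, and a flat first order deformation $\ddd$ of $\Qch(\aaa)$, such that every exact $k$-linear functor $\ddd \lra \Mod(k)$ preserving direct sums is zero (Theorem \ref{thmcounter}). Such a category is not of the form $\Qch(\bbb)$ for any geometric prestack $\bbb$ on any small category.

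We work over a field throughout. We do not claim that the existence of a cover is necessary for \eqref{eqpsi} to be bijective.

\subsection{Broader context}
The use of prestacks to deform algebraic varieties was proposed by Kontsevich \cite{K}. For quasi-compact separated schemes, the bijection \eqref{eqpsi} is due to Lowen \cite{Lpre}, and its counterpart for Hochschild cohomology is in \cite{LVhoch}. After \cite{DLL}, a deformation complex for arbitrary prestacks was constructed in \cite{DL}, and the case of separated noetherian schemes was given a combinatorial description in \cite{BW}. These comparisons with abelian deformations all rest on Zariski covers. Gluing along non-commuting affine localizations goes back to Rosenberg \cite{Ros}, and corings and their refinements were proposed as a basis for non-commutative geometry in \cite{KR}.

Several of our tools are adapted from classical ones. Passing to injective objects as in \cite{LV}, we reduce the lifting of a cover to the stability problem for a subalgebra, which was studied by Richardson \cite{Ric}. Rigid refinements are obtained from a multiplicative version of the small object argument of Eklof and Trlifaj \cite{ET}. Our filtrations on free constructions follow Cohn \cite{Cohn} and Kelly \cite{Kelly}. Replacing a cosimplicial diagram by a cube is a standard device, see \cite{DR}.

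\section{Abelian deformations and covers}\label{secprel}

In this section we collect what we need from \cite{LV} and \cite{DLL}, and we give the main examples of covers.

Throughout, $(R,\MMM)$ is a commutative Artin local $k$-algebra with residue field $k$. Functors between $R$-linear categories are $R$-linear unless stated otherwise. Small linear categories are treated as rings with several objects, and modules are right modules. An $\AAA$-bimodule $X$ is \emph{left flat} if $-\otimes_{\AAA} X$ is exact. As in \cite{LV}, we enlarge the universe when a category of injectives is to be treated as a small category.

\subsection{Deformations of abelian categories}
Let $\ddd$ be an $R$-linear Grothendieck category. The objects killed by $\MMM$ form a subcategory $\ddd_k$, and a functor $F$ restricts to a functor $F_k$ between these subcategories. For $D \in \ddd$, the subobject $D_k = \Hom_R(k,D)$ is essential. Arguing by \emph{d\'evissage} means using the finite filtration $\MMM^n D$, whose subquotients are in $\ddd_k$.

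An object $D$ is \emph{coflat} if $\Hom_R(-,D)$ is exact on finitely generated $R$-modules. Exact functors preserve coflatness, and faithful exact functors reflect it. The category $\ddd$ is \emph{flat} if its injectives are coflat. A \emph{deformation} of a $k$-linear Grothendieck category $\ccc$ is a flat $R$-linear Grothendieck category $\ddd$ with an equivalence $\ddd_k \cong \ccc$. The Grothendieck property is automatic for flat abelian deformations \cite[\S 6]{LV}. We write $\Def_{\mathrm{ab}}(\ccc)$ for the set of deformations over $R$ up to equivalence.

A \emph{linear deformation} of a $k$-linear category $\AAA$ is an $R$-linear category $\BBB$ with flat (hence free) Hom-modules and an identification $k \otimes_R \BBB = \AAA$. We use the following results from \cite[\S\S 3, 8]{LV}.
\begin{enumerate}
\item[(D1)] $\Mod(\BBB)$ is flat if and only if $\BBB$ has flat Hom-modules. The assignment $\BBB \mapsto \Mod(\BBB)$ is an equivalence between linear deformations of $\AAA$ and deformations of $\Mod(\AAA)$.
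\item[(D2)] The assignment $\ddd \mapsto \Inj(\ddd)$ is an equivalence between deformations of $\ccc$ and linear deformations of its category of injectives $\Inj(\ccc)$. The reduction functor is $E \mapsto E_k$.
\end{enumerate}

\begin{lemma}\label{lemnak}
Let $\ddd$ and $\ddd'$ be $R$-linear Grothendieck categories.
\begin{enumerate}
\item If $E \in \ddd$ is coflat and $E_k$ is injective in $\ddd_k$, then $E$ is injective.
\item If $\ddd$ is flat, $F\colon \ddd \lra \ddd'$ is exact and $F_k$ is an equivalence, then $F$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider an extension $0 \to E \to D \to M \to 0$ with $M \in \ddd_k$. Since $E$ is coflat, $0 \to E_k \to D_k \to M \to 0$ is exact. This sequence splits, hence so does the first one. By d\'evissage, $\Ext^1(-,E) = 0$.

(2) Let $E \in \ddd$ be injective. By (1), $FE$ is injective. Thus $\ddd(M,E) \to \ddd'(FM,FE)$ is a morphism of exact functors in $M$. It is bijective for $M \in \ddd_k$, hence for all $M$. Using injective copresentations, we see that $F$ is fully faithful. For $D' \in \ddd'$, the object $D'_k$ embeds in some $FE$. This embedding extends to $D'$, and the extension is a monomorphism because $D'_k$ is essential. Repeating this for the cokernel, we write $D'$ as the kernel of a morphism $FE \to FE'$. Hence $D'$ is in the essential image of $F$.
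\end{proof}

We also use the \emph{local flatness criterion}: if $\BBB$ is a linear deformation of $\AAA$, and $X$ is an $R$-flat left $\BBB$-module with $X/\MMM X$ flat over $\AAA$, then $X$ is flat over $\BBB$.

\subsection{Prestacks}
For a prestack $\aaa$, we write $\Mod(\aaa)$ for the category of pre-descent data and $\Qch(\aaa) \subseteq \Mod(\aaa)$ for the category of descent data \cite[\S 4]{DLL}. If $\aaa$ is geometric, then $\Qch(\aaa)$ is closed under kernels, colimits and extensions in $\Mod(\aaa)$, and it is a Grothendieck category \cite[Thm.~4.14]{DLL}. The evaluations $\pi_U\colon \Qch(\aaa) \lra \Mod(\aaa(U))$ are then exact and preserve direct sums.

A \emph{twisted deformation} of $\aaa$ is an $R$-linear prestack $\bbb$ with flat Hom-modules and an equivalence $k \otimes_R \bbb \cong \aaa$. Their equivalence classes form the set $\Def_{\mathrm{tw}}(\aaa)$. If $\aaa$ is geometric, so is $\bbb$ by the local flatness criterion, and $\Qch(\bbb)_k = \Qch(\aaa)$.

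The category $\Mod(\bbb)$ is the module category of a linear category with Hom-modules $\bigoplus_{u\colon V \to U} \bbb(V)(b', u^{\ast}b)$, see \cite[Rem.~4.15]{DLL}. By (D1), it is a deformation of $\Mod(\aaa)$. Flatness of $\Qch(\bbb)$ has to be proved separately.

\subsection{Covers}\label{parcovers}

\begin{definition}
A \emph{cover} $p$ of a Grothendieck category $\ccc$ (over $k$ or over $R$) is a faithful exact functor $p^{\ast}$ from $\ccc$ to a module category $\Mod(\AAA)$, with a right adjoint $p_{\ast}$ which is faithful, exact and preserves direct sums.
\end{definition}

By the Eilenberg--Watts theorem, $p^{\ast}p_{\ast} = -\otimes_{\AAA} C$ for a left flat coring $C$. The counit $C \to \AAA$ is surjective because $p_{\ast}$ is faithful, so its kernel $\Omega$ is left flat. By Beck's theorem, $\ccc \cong \Comod(C)$, and $\Mod(\AAA)$ is the category of modules in $\ccc$ over the monad $p_{\ast}p^{\ast}$. Conversely, the comodules over a left flat coring with surjective counit form a Grothendieck category, and the forgetful functor is a cover. So this is the notion of \cite[\S 2.1]{KR}, with several objects allowed.

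\begin{example}\label{exzar}
Let $\pi_i\colon \ccc \lra \Mod(\AAA_i)$ be a finite, jointly faithful family of exact functors, with right adjoints that are fully faithful, exact and preserve direct sums. Together they define a cover with $\AAA = \coprod_i \AAA_i$, which we call a \emph{Zariski cover}. No compatibility between the localizations is required. For a qcss prestack, the functors $\pi_U$ form a Zariski cover by \cite[Prop.~4.26]{DLL}.
\end{example}

\begin{example}\label{exstack}
Let $X$ be a quasi-compact algebraic stack over $k$ with affine diagonal. A smooth surjection $p\colon \Spec(A) \lra X$ is affine and faithfully flat, so it defines a cover of $\Qch(X)$. Here $C = \ooo(\Spec(A) \times_X \Spec(A))$.
\end{example}

\begin{example}\label{excoh}
Let $\ccc \neq 0$ be locally coherent, so that $\ccc = \mathrm{Ind}(\mathfrak{c})$ is the category of left exact functors $\mathfrak{c}^{\mathrm{op}} \to \Mod(k)$ for a small abelian category $\mathfrak{c}$. Let $E$ be an injective cogenerator of $\ccc$. For a sufficiently large infinite cardinal $\kappa$, the faithful exact functor
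$$F(M) = \Hom_k(\ccc(M,E),k)^{(\kappa)}$$
sends every non-zero object of $\mathfrak{c}$ to a space of dimension $\kappa$. Let $\mathfrak{v}$ be the category of vector spaces of dimension at most $\kappa$. All additive functors on $\mathfrak{v}$ are exact, so $\mathrm{Ind}(\mathfrak{v}) = \Mod(\mathfrak{v})$. The functor $\mathrm{Ind}(F)\colon \ccc \lra \Mod(\mathfrak{v})$ is faithful and exact. Its right adjoint $N \mapsto N \circ F$ is exact and preserves direct sums. It is faithful because every object of $\mathfrak{v}$ is a summand of some $F(M)$. Hence $\ccc$ has a cover.

This includes $\Qch(X)$ for every noetherian algebraic stack $X$, and $\mathsf{QGr}(A)$ for every right noetherian graded algebra $A$.
\end{example}

The class of categories with a cover is strictly larger than the class in \cite{DLL}. For instance, the category of $k[x,y]$-modules supported at the origin is locally noetherian. It has only trivial localizations and it is not a module category, so it has no Zariski cover.

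\section{From deformations of covers to abelian deformations}\label{seccover}

Let $p$ be a cover of a $k$-linear category $\ccc$, with $\AAA$, $C$ and $\Omega$ as above. In \S\ref{parlift} we translate deformations of $(\AAA,C)$ into lifts of $p$, and in \S\ref{parobs} we give the obstruction theory for such lifts. In \S\ref{parrefine} we show that all obstructions and all ambiguities can be removed by one refinement.

\subsection{Lifts}\label{parlift}
A \emph{deformation} of $(\AAA,C)$ consists of a linear deformation $\BBB$ of $\AAA$ and an $R$-flat $\BBB$-coring $\bar{C}$ with $k \otimes_R \bar{C} = C$. Let $\Def_{\mathrm{alg}}(\AAA,C)$ be the set of deformations, up to isomorphisms that reduce to the identity.

Let $\ddd$ be a deformation of $\ccc$. A \emph{lift} of $p$ to $\ddd$ consists of a deformation $\mmm$ of $\Mod(\AAA)$, a cover $q^{\ast}\colon \ddd \rightleftarrows \mmm \colon q_{\ast}$ and an isomorphism $(q_{\ast})_k \cong p_{\ast}$. Two lifts are \emph{equivalent} if there is an equivalence of deformations $\mmm \cong \mmm'$ under which $q_{\ast} \cong q'_{\ast}$, by an isomorphism inducing the identity on $p_{\ast}$.

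\begin{proposition}\label{proppairs}
If $(\BBB,\bar{C})$ is a deformation of $(\AAA,C)$, then $\Comod(\bar{C})$ is a deformation of $\ccc$ and the forgetful functor is a lift of $p$. This identifies $\Def_{\mathrm{alg}}(\AAA,C)$ with the set of equivalence classes of pairs $(\ddd,q)$, where $\ddd$ is a deformation of $\ccc$ and $q$ is a lift of $p$ to $\ddd$.
\end{proposition}

\begin{proof}
The coring $\bar{C}$ is left flat by the local flatness criterion, and its counit is surjective because $\MMM$ is nilpotent. So we obtain a cover $q$ of $\Comod(\bar{C})$, which restricts to $p$ on objects killed by $\MMM$. Every injective comodule is a summand of $q_{\ast}J$ for an injective $\BBB$-module $J$. It is therefore coflat, as $q_{\ast}$ is exact.

Conversely, given $(\ddd,q)$, write $\mmm = \Mod(\BBB)$ by (D1). The coring $\bar{C}$ of $q$ is left flat over $\BBB$, hence flat over $R$, and $k \otimes_R \bar{C} = q^{\ast}q_{\ast}\AAA = C$. The two constructions are mutually inverse by (D1) and Beck's theorem.
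\end{proof}

\begin{lemma}\label{lemaffine}
Let $\ddd$ and $\mmm$ be deformations of $\ccc$ and $\Mod(\AAA)$. Let $F\colon \mmm \lra \ddd$ be a left exact functor which preserves injectives and satisfies $F_k \cong p_{\ast}$. Then $F = q_{\ast}$ for a lift $q$ of $p$.
\end{lemma}

\begin{proof}
Let $J \in \mmm$ be injective and let $P_{\bullet} \to k$ be a resolution by finite free $R$-modules. Then $\Hom_R(P_{\bullet},J)$ is an injective resolution of $J_k$. Its image $\Hom_R(P_{\bullet},FJ)$ under $F$ is exact in positive degrees, because $FJ$ is coflat. So $J_k$ is $F$-acyclic. Every injective $\AAA$-module is of the form $J_k$. Hence $R^nF(N) = R^np_{\ast}(N) = 0$ for $N \in \Mod(\AAA)$ and $n > 0$. By d\'evissage, $F$ is exact, faithful, and preserves direct sums.

Next, $F(\prod N_i) \to \prod F(N_i)$ is an isomorphism if the $N_i$ are killed by $\MMM$. As functors of the family $(N_i)$, the source is exact and the target is left exact. D\'evissage shows that the map is always an isomorphism. Thus $F$ preserves limits, and so it has a left adjoint $q^{\ast}$. This adjoint is exact because $F$ preserves injectives. It restricts to $p^{\ast}$ on $\ccc$, so it is faithful.
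\end{proof}

\subsection{The obstruction}\label{parobs}
Put $\JJJ = \Inj(\Mod(\AAA))$. For an $\AAA$-bimodule $X$, consider the $\JJJ$-bimodule
$$Y_X(I,I') = \Hom_{\AAA}(I \otimes_{\AAA} X, I').$$

\begin{lemma}\label{lemhoch}
\begin{enumerate}
\item Let $M \in \Mod(\AAA)$ and $b \in \AAA$. The $\JJJ$-bimodule
$$(I,I') \longmapsto \Hom_k(\Hom_{\AAA}(M,I), I'(b))$$
has $HH^0 = M(b)$, acting by evaluation, and $HH^n = 0$ for $n > 0$.
\item If $X$ is left flat, then $HH^n(\JJJ,Y_X) \cong \Ext^n_{\AAA^e}(X,\AAA)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) These Hochschild groups are the Ext groups from $\Hom_{\AAA}(M,-)$ to $I \mapsto I(b)$ in the category of linear functors $\JJJ \to \Mod(k)$. If $M \to I^{\bullet}$ is an injective resolution, then $\JJJ(I^{\bullet},-)$ is a projective resolution of the first functor. By Yoneda's lemma, the Ext groups are the cohomology groups of $I^{\bullet}(b)$.

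(2) Take a resolution $P_{\bullet} \to X$ by free bimodules. It remains exact after applying $I \otimes_{\AAA} -$, so $Y_X \to Y_{P_{\bullet}}$ is a resolution. If $P$ is free on one generator, then $Y_P(I,I') = \Hom_k(I(a),I'(b))$ for some $a,b \in \AAA$. By (1) for representable $M$, the bimodule $Y_P$ is acyclic with $HH^0 = \Hom_{\AAA^e}(P,\AAA)$. Taking products, we get the same for all free $P$, and the claim follows.
\end{proof}

\begin{theorem}\label{thmobs}
Let $\ddd$ be a deformation of $\ccc$ over $R$.
\begin{enumerate}
\item If $\Ext^2_{\AAA^e}(\Omega,\AAA) = 0$, then $p$ lifts to $\ddd$.
\item If $\Ext^1_{\AAA^e}(\Omega,\AAA) = 0$, then any two lifts of $p$ to $\ddd$ are equivalent.
\item For $R = k[\epsilon]$, there is a class $o(\ddd) \in \Ext^2_{\AAA^e}(\Omega,\AAA)$ which vanishes if and only if $p$ lifts to $\ddd$. In that case, the equivalence classes of lifts form a torsor under $\Ext^1_{\AAA^e}(\Omega,\AAA)$.
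\end{enumerate}
\end{theorem}

\begin{proof}
Let $\EEE_0$ be the category with the same objects as $\JJJ$ and
$$\EEE_0(I,I') = \ccc(p_{\ast}I,p_{\ast}I') = Y_C(I,I').$$
The functor $p_{\ast}$ makes $\JJJ$ a subcategory of $\EEE_0$, with quotient bimodule $Y = Y_{\Omega}$. For $I \in \JJJ$, let $E_I$ be the injective hull of $p_{\ast}I$ in $\ddd$. Since $p_{\ast}I$ is injective in $\ccc$, we have $(E_I)_k = p_{\ast}I$. By (D2), the formula $\EEE(I,I') = \ddd(E_I,E_{I'})$ defines a linear deformation $\EEE$ of $\EEE_0$.

Call a subcategory $\bar{\JJJ} \subseteq \EEE$ \emph{admissible} if its Hom-modules are direct summands over $R$ and it reduces to $\JJJ$. We claim that lifts up to equivalence correspond to admissible subcategories up to conjugation by families $u_I \in 1 + \MMM\EEE(I,I)$.

Indeed, let $q$ be a lift, and let $\bar{I}$ be the injective hull of $I$ in $\mmm$. Choose isomorphisms $q_{\ast}\bar{I} \cong E_I$ that are the identity on $p_{\ast}I$. They are unique up to a family $(u_I)$. The resulting maps $\mmm(\bar{I},\bar{I}') \to \EEE(I,I')$ of free $R$-modules are injective modulo $\MMM$, hence split injective. Their images form an admissible subcategory. Conversely, an admissible $\bar{\JJJ}$ is a linear deformation of $\JJJ$, so by (D2) it is equivalent to $\Inj(\mmm)$ for a deformation $\mmm$ of $\Mod(\AAA)$. The functor $\bar{\JJJ} \to \Inj(\ddd)$ extends uniquely to a left exact functor $\mmm \to \ddd$, and this is a lift by Lemma \ref{lemaffine}. This proves the claim.

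We now study admissible subcategories by induction on the length of $R$. Take $0 \neq t \in \MMM$ with $t\MMM = 0$, and an admissible subcategory of $\EEE/t\EEE$. Lift its Hom-modules to direct summands $L(I,I') \subseteq \EEE(I,I')$ containing the identities. Composition induces a bilinear map
$$L \times L \lra (L + t\EEE)/L \cong t\EEE/tL \cong Y.$$
Since $\MMM Y = 0$, this is a normalized Hochschild $2$-cochain on $\JJJ$ with values in $Y$. It is a cocycle by associativity, and it is zero exactly when $L$ is a subcategory.

The possible choices of $L$ form a torsor under normalized $1$-cochains $h$, acting by $L \mapsto \{x + t\tilde{h}(x) \mid x \in L\}$, where $\tilde{h}$ lifts $h$ to $\EEE_0$. This changes the cocycle by $dh$. Hence the obstruction to lifting the given subcategory lies in $HH^2(\JJJ,Y)$, and if it vanishes the lifts form a torsor under $1$-cocycles. Conjugation by a family $1 + tv_I$ acts through the coboundary of the image of $(v_I)$ in $Y$, up to sign, and all coboundaries arise in this way.

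By Lemma \ref{lemhoch}(2), this proves (1) and (3). For (2), two admissible subcategories are conjugate modulo $t$ by induction. After lifting the conjugating family, we may assume that they agree modulo $t$. They are then conjugate because $HH^1(\JJJ,Y) = 0$.
\end{proof}

\begin{definition}
The cover $p$ is \emph{rigid} if $\Ext^n_{\AAA^e}(\Omega,\AAA) = 0$ for $n = 1,2$.
\end{definition}

\begin{corollary}\label{corrigid}
If $p$ is rigid, then for every $R$ the map
$$\Def_{\mathrm{alg}}(\AAA,C) \lra \Def_{\mathrm{ab}}(\ccc), \quad (\BBB,\bar{C}) \longmapsto \Comod(\bar{C})$$
is a bijection. The following covers are rigid:
\begin{enumerate}
\item all Zariski covers;
\item all \'etale surjections $\Spec(A) \lra X$ onto an algebraic space with affine diagonal.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{proppairs} and Theorem \ref{thmobs}.

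(1) The category of $\AAA$-bimodules is the product over all pairs $(i,j)$ of the categories of $\AAA_i$-$\AAA_j$-bimodules. The bimodule $\AAA$ lives in the factors with $i = j$. The counit is an isomorphism in these factors, because the right adjoints of the $\pi_i$ are fully faithful. So $\Omega$ lives in the other factors.

(2) Put $U = \Spec(A)$. We have $U \times_X U = U \sqcup Z$, and $\Omega = \ooo(Z)$ is a commutative $A^e$-algebra. Since $U \times_X U \to U \times U$ is a monomorphism, the image of $Z$ misses the diagonal. Thus $J = \Ker(A^e \to A)$ generates the unit ideal of $\Omega$. The groups $\Ext^n_{A^e}(\Omega,A)$ are $\Omega$-modules killed by $J$, so they vanish.
\end{proof}

\begin{remark}
For a qcss prestack $\aaa$, the map \eqref{eqpsi} factors through $\Def_{\mathrm{alg}}(\AAA,C)$, by sending $\bbb$ to the coring of its Zariski cover. In that case Corollary \ref{corrigid}(1) is the coring form of \cite[Thm.~5.10]{DLL}. The corollary shows that in this form the theorem needs no compatibility hypothesis.
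\end{remark}

\begin{example}
The obstruction can be non-zero. Suppose $\mathrm{char}\,k = 0$, let $g$ act on $A = k[x,y]$ by $(x,y) \mapsto (-x,-y)$, and let $p^{\ast}\colon \Mod(A \rtimes \langle g \rangle) \lra \Mod(A)$ be the usual cover of the quotient stack. Let $H$ be the first order deformation of $A \rtimes \langle g \rangle$ with $[x,y] = \epsilon g$, which is flat by \cite[Thm.~1.3]{EG}.

A lift $q^{\ast}\colon \Mod(H) \lra \Mod(B)$ would be given by an $H$-$B$-bimodule that is free of rank one over $H$, hence by a homomorphism $B \to H$ lifting the inclusion of $A$. Commutators in $B$ would land in $\epsilon A$. But $[x + \epsilon a, y + \epsilon b] = \epsilon(g + [x,b] + [a,y])$ is not in $\epsilon A$, as one sees modulo $(x,y)$.
\end{example}

\subsection{Rigid refinements}\label{parrefine}
In this subsection we write $A$ for $\AAA$. An \emph{$A$-ring} is a linear category $B$ with a functor $A \to B$ that is the identity on objects. We call it \emph{faithfully flat} if $-\otimes_A B$ is exact and $N \to N \otimes_A B$ is injective for all $N$. Such extensions are stable under transfinite composition.

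If $B$ is faithfully flat, then $p^{\ast}(-) \otimes_A B$ is again a cover, with coring $B \otimes_A C \otimes_A B$. It is called a \emph{refinement} of $p$ \cite[\S 2.1.3]{KR}. Note that $B \otimes_A - \otimes_A B$ preserves left flat bimodules and short exact sequences of them.

\begin{theorem}\label{thmrefine}
Every cover has a refinement $(A',C')$ such that $\Omega' = \Ker(C' \to A')$ satisfies $\Ext^n_{A'^e}(\Omega',A') = 0$ for all $n > 0$. In particular, this refinement is rigid.
\end{theorem}

The proof iterates the following construction.

\begin{lemma}\label{lemcell}
Let $B$ be a faithfully flat $A$-ring, let $0 \to K \to P \to L \to 0$ be an exact sequence of left flat $A$-bimodules, and let $f\colon K \to B$ be a bimodule map. Let $B'$ be the universal $B$-ring with an $A$-bimodule map $P \to B'$ extending $f$. Then $B'$ is faithfully flat over $B$, and
$$\Ker(B' \otimes_B B' \lra B') \cong B' \otimes_A L \otimes_A B'.$$
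\end{lemma}

\begin{proof}
The kernel represents the derivations from $B'$ to a $B'$-bimodule $X$ that vanish on $B$. By the universal property applied to $B' \ltimes X$, these correspond to $A$-bimodule maps $L \to X$. This gives the formula.

Apply $B \otimes_A - \otimes_A B$ to the given sequence and push out along $f$. We obtain an exact sequence of left flat $B$-bimodules
$$0 \lra B \lra M \lra \bar{M} \lra 0, \qquad \bar{M} = B \otimes_A L \otimes_A B.$$
In particular, $N \to N \otimes_B M$ is injective for all $B$-modules $N$. A $B'$-module is the same as a $B$-module $N$ with a retraction $N \otimes_B M \to N$.

The free $B'$-module on $N$ is therefore the union of the following chain. Put $F_{-1} = 0$ and $F_0 = N$. Suppose we have $F_{n-1} \subseteq F_n$ and a map $F_{n-1} \otimes_B M \to F_n$ extending the inclusion. Inside $F_n \otimes_B M$, the submodules $F_{n-1} \otimes_B M$ and $F_n$ intersect in $F_{n-1}$, because $F_n/F_{n-1}$ embeds in $(F_n/F_{n-1}) \otimes_B M$. So their sum $Z_n$ maps to $F_n$. Let $F_{n+1}$ be the pushout of $F_n \otimes_B M \supseteq Z_n \to F_n$. Then $F_n \subseteq F_{n+1}$, with quotient $(F_n/F_{n-1}) \otimes_B \bar{M}$.

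Thus $N \otimes_B B'$ has a natural exhaustive filtration with subquotients $N \otimes_B \bar{M}^{\otimes n}$, $n \geq 0$. It is therefore exact in $N$ and contains $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrefine}]
Put $\Omega_0 = \Omega$ and choose exact sequences $0 \to \Omega_{n+1} \to P_n \to \Omega_n \to 0$ with $P_n$ a free $A$-bimodule. All $\Omega_n$ are left flat. Let $\kappa$ be an infinite regular cardinal larger than their cardinalities.

Define a continuous chain $(A_{\alpha})_{\alpha \leq \kappa}$ with $A_0 = A$, where $A_{\alpha+1}$ is obtained from $A_{\alpha}$ by universally extending to $P_n$ every bimodule map $\Omega_{n+1} \to A_{\alpha}$, for every $n \geq 0$. This step is an instance of Lemma \ref{lemcell}, with $L = L_{\alpha}$ a direct sum of copies of the $\Omega_n$. So $A' = A_{\kappa}$ is faithfully flat over every $A_{\alpha}$.

Every map $\Omega_{n+1} \to A'$ factors through some $A_{\alpha}$ with $\alpha < \kappa$, and hence extends to $P_n$. By dimension shifting, $\Ext^m_{A^e}(\Omega_n,A') = 0$ for all $m > 0$ and $n \geq 0$. The functor $A' \otimes_A - \otimes_A A'$ takes a free resolution of $\Omega_n$ to a free resolution, so
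\begin{equation}\label{eqvanish}
\Ext^m_{A'^e}(A' \otimes_A \Omega_n \otimes_A A', A') = 0 \qquad (m > 0,\ n \geq 0).
\end{equation}

Let $W_{\alpha}$ be the kernel of the surjection $C' = A' \otimes_A C \otimes_A A' \to A' \otimes_{A_{\alpha}} A'$. These kernels form a continuous chain from $W_0 = A' \otimes_A \Omega \otimes_A A'$ to $W_{\kappa} = \Omega'$. By Lemma \ref{lemcell} and base change from $A_{\alpha+1}$ to $A'$,
$$W_{\alpha+1}/W_{\alpha} \cong \Ker(A' \otimes_{A_{\alpha}} A' \to A' \otimes_{A_{\alpha+1}} A') \cong A' \otimes_A L_{\alpha} \otimes_A A'.$$
By Eklof's lemma \cite[Lemma 1]{ET} and dimension shifting, the class of modules on which $\Ext^m(-,A')$ vanishes is closed under transfinite extensions. The theorem now follows from \eqref{eqvanish}.
\end{proof}

\section{From covers to prestacks}\label{secnerve}

Tensor products of non-commutative algebras over a common subalgebra are not algebras, so the usual \v{C}ech nerve of a cover is not available. In \S\ref{parfree} we use free products instead. We prove descent for the resulting prestack in \S\ref{pardes}, and the main theorem in \S\ref{parmain}.

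\subsection{Free products}\label{parfree}
Let $\ddd$ be an $R$-linear Grothendieck category with four covers $q_i$, indexed by $[3] = \{0,1,2,3\}$. The monads $T_i = q_{i\ast}q_i^{\ast}$ are exact and preserve direct sums. Their units are monomorphisms, so the cokernels $\bar{T}_i$ of the units are exact functors. For a word $w = (i_1,\dots,i_n)$, put $\bar{T}_w = \bar{T}_{i_n} \cdots \bar{T}_{i_1}$.

For $S \subseteq [3]$, let $\mmm_S$ be the category of objects of $\ddd$ endowed with a $T_i$-module structure for each $i \in S$. No relation between these structures is imposed. This is an abelian category whose limits and colimits are computed in $\mmm_{\varnothing} = \ddd$.

\begin{lemma}\label{lemfree}
For $S \subseteq S'$, the forgetful functor $\mmm_{S'} \lra \mmm_S$ has a left adjoint $L_S^{S'}$. The object $L_S^{S'}N$ has a natural exhaustive filtration $N = F_0 \subseteq F_1 \subseteq \cdots$ in $\ddd$ with
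$$\gr\, L_S^{S'}N = \bigoplus_w \bar{T}_w N.$$
Here $w = (i_1,\dots,i_n)$ runs over the words in $S'$, including the empty word, with $i_1 \notin S$ and $i_m \neq i_{m+1}$ for all $m$.

If $S'' \subseteq S'$ and $f\colon N'' \to N$ is a morphism in $\mmm_{S \cap S''}$, then the induced map $L_{S \cap S''}^{S''}N'' \to L_S^{S'}N$ is filtered, and it is given by $\bar{T}_w f$ on the summand indexed by $w$.
\end{lemma}

\begin{proof}
We construct objects $F_n$ together with subobjects $F_n^i$, for $i \in S'$, where $F_n^i$ is a $T_i$-module. Put $F_0 = N$. Put $F_0^i = N$ if $i \in S$ and $F_0^i = 0$ otherwise. Let $F_{n+1}^i$ be the pushout of $T_i$-modules
$$T_iF_n \longleftarrow T_iF_n^i \lra F_n^i.$$
It contains $F_n^i$, with quotient $T_i(F_n/F_n^i)$. The unit gives a map $F_n \to F_{n+1}^i$, which is the identity on $F_n^i$ and induces the unit on $F_n/F_n^i$. So this map is a monomorphism with cokernel $\bar{T}_i(F_n/F_n^i)$.

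Let $F_{n+1}$ be the amalgamated sum of the $F_{n+1}^i$ over $F_n$. Then
$$F_{n+1}/F_n = \bigoplus_{j} \bar{T}_j(F_n/F_n^j), \qquad F_{n+1}/F_{n+1}^i = \bigoplus_{j \neq i} \bar{T}_j(F_n/F_n^j).$$
The formula for the associated graded object follows by induction.

The union $\bigcup_n F_n = \bigcup_n F_n^i$ is a $T_i$-module for every $i \in S'$. A morphism from $F_n$ to an object of $\mmm_{S'}$ which is $T_i$-linear on every $F_n^i$ extends uniquely to a morphism on $F_{n+1}$ with the same property. This proves the universal property. The last statement holds because each step of the construction is functorial in $f$.
\end{proof}

In particular, $L_S^{S'}$ is exact and its unit is a monomorphism. Write $L^S = L_{\varnothing}^S$. For $i \in S$, the forgetful functor from $\mmm_S$ to the module category $\mmm_{\{i\}}$ is faithful and preserves colimits. Hence $L_{\{i\}}^S$ takes a set of finitely generated projective generators to another such set. It follows that $\mmm_S = \Mod(\nnn(S))$ for $S \neq \varnothing$, where $\nnn(S)$ is a skeleton of the category of finitely generated projectives of $\mmm_S$. Thus $L^S$ is a cover of $\ddd$.

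\begin{definition}
Let $\uuu$ be the poset of non-empty subsets of $[3]$, ordered by reverse inclusion. The \emph{nerve} of $(q_0,\dots,q_3)$ is the geometric prestack $\nnn$ on $\uuu$ with values $\nnn(S)$ and restriction functors $L_S^{S'}$. For a single cover $q$, we write $\nnn_q$ for the nerve of $(q,q,q,q)$.
\end{definition}

The poset $\uuu$ has fifteen elements and has binary meets. The nerve depends only on the monads $T_i$.

\subsection{Descent}\label{pardes}
An object of $\Mod(\nnn)$ is a family of objects $N_S \in \mmm_S$ with transitive morphisms $N_S \to N_{S'}$ in $\mmm_S$ for $S \subseteq S'$. It is quasi-coherent if the induced maps $L_S^{S'}N_S \to N_{S'}$ are isomorphisms. We have an exact functor
$$\Phi\colon \ddd \lra \Mod(\nnn), \quad M \longmapsto (L^SM)_S.$$

\begin{proposition}\label{propdes}
\begin{enumerate}
\item If $E \in \ddd$ is injective, then $\Ext^2_{\Mod(\nnn)}(\Phi M, \Phi E) = 0$ for all $M \in \ddd$.
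\item $\Phi$ induces an equivalence $\ddd \cong \Qch(\nnn)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We repeatedly use that a complex in $\ddd$ with an exhaustive filtration indexed by $\mathbb{N}$ is exact wherever its associated graded complex is.

(1) For $N \in \Mod(\nnn)$, consider the alternating \v{C}ech complex
$$\check{C}^n(N) = \bigoplus_{|S| = n+1} N_S \qquad (0 \leq n \leq 3).$$
The functor $\Gamma = H^0\check{C} = \lim_S$ is right adjoint to $\Phi$. Let $N^{[S]}$ be the object with value $N_S$ on the subsets of $S$ and $0$ elsewhere. Then $N$ embeds in $\bigoplus_S N^{[S]}$, and $\check{C}(N^{[S]})$ is the cochain complex of a simplex. So the $\delta$-functor $H^n\check{C}$ is effaceable, and $R^n\Gamma = H^n\check{C}$.

By Lemma \ref{lemfree}, $\gr\,\check{C}(\Phi M)$ is a direct sum over words $w$. The summand for $w$ has one copy of $\bar{T}_wM$ for each non-empty $S$ containing all letters of $w$. There are three cases:
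\begin{itemize}
\item if $w$ is empty, the summand is a resolution of $M$;
\item if $w$ is non-empty and misses a letter, the summand is contractible;
\item if $w$ uses all four letters, the summand is concentrated in degree $3$.
\end{itemize}
Hence $\Gamma\Phi M = M$ and $R^1\Gamma(\Phi M) = R^2\Gamma(\Phi M) = 0$. The claim follows from the spectral sequence $\Ext^a(M,R^b\Gamma(\Phi E)) \Rightarrow \Ext^{a+b}(\Phi M,\Phi E)$.

(2) Since $\Gamma\Phi = 1$, the functor $\Phi$ is fully faithful. Let $N \in \Qch(\nnn)$. We regard all $N_S$ as subobjects of $N_{[3]}$. Fix distinct indices $i,j,l$ and put $M = N_i \cap N_j$.

First filter $N_{ijl}$, $N_{il}$ and $N_{jl}$ as objects induced from $N_l$. The non-empty words for $N_{il}$ start with $i$, and those for $N_{jl}$ start with $j$. Hence
$$N_{il} \cap N_{jl} = N_l.$$

Next filter $N_{ijl}$, $N_{il}$ and $N_{jl}$ as objects induced from $N_{ij}$, $N_i$ and $N_j$ respectively. The only words occurring for both $N_{il}$ and $N_{jl}$ are the empty word and $(l)$. Since $\bar{T}_l$ is exact, we find inside $\gr\,N_{ijl}$ that
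$$\gr\,N_{il} \cap \gr\,N_{jl} = M \oplus \bar{T}_lM = \gr\,L^{\{l\}}M.$$
So the filtered complex $0 \to L^{\{l\}}M \to N_{il} \oplus N_{jl} \to N_{ijl}$ is exact.

Combining the two computations, we see that $M \subseteq N_l$ and that $L^{\{l\}}M \to N_l$ is an isomorphism. As $i,j,l$ were arbitrary, $M$ is the intersection of all four $N_i$. The resulting morphism $\Phi M \to N$ is an isomorphism on singletons, and hence everywhere by quasi-coherence.
\end{proof}

\subsection{Comparison of deformations}\label{parmain}
Let $p$ be a cover of a $k$-linear category $\ccc$. We identify $\ccc$ with $\Qch(\nnn_p)$ through $\Phi$.

\begin{proposition}\label{propnerve}
\begin{enumerate}
\item Let $\ddd$ be a deformation of $\ccc$ and let $q_0,\dots,q_3$ be lifts of $p$ to $\ddd$. Their nerve $\nnn$ is a twisted deformation of $\nnn_p$, and $\Qch(\nnn) \cong \ddd$ as deformations of $\ccc$.
\item Let $\bbb$ be any twisted deformation of $\nnn_p$. Then $\Qch(\bbb)$ is flat, and $\bbb$ is equivalent as a deformation to the nerve of four lifts of $p$ to $\Qch(\bbb)$.
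\end{enumerate}
\end{proposition}

\begin{proof}
(1) The forgetful functor $\mmm_S \to \ddd$ is faithful and exact, and it preserves injectives because $L^S$ is exact. So $\mmm_S$ is flat, and $\nnn(S)$ has flat Hom-modules by (D1). By construction $(\mmm_S)_k = \Mod(\nnn_p(S))$. The functors $k \otimes_R -$ commute with the $L_S^{S'}$, since the right adjoints commute. They induce equivalences $k \otimes_R \nnn(S) \cong \nnn_p(S)$, because idempotents lift modulo $\MMM$. The last claim is Proposition \ref{propdes}(2).

(2) Put $\ddd = \Qch(\bbb)$ and let $E \in \ccc$ be injective. Recall that $\Mod(\bbb)$ is a deformation of $\Mod(\nnn_p)$. By \cite[Thm.~A]{Lobs}, the successive obstructions to finding a coflat $\bar{E} \in \Mod(\bbb)$ with $\bar{E}_k = \Phi E$ lie in $\Ext^2_{\Mod(\nnn_p)}(\Phi E,\Phi E)$. This group vanishes by Proposition \ref{propdes}(1), so $\bar{E}$ exists.

Being coflat, $\bar{E}$ is an iterated extension of copies of $\Phi E$, so it lies in $\ddd$. It is injective in $\ddd$ by Lemma \ref{lemnak}(1). Every $D \in \ddd$ embeds in such an object: embed $D_k$ in some $E$ and extend. Hence all injectives of $\ddd$ are coflat, that is, $\ddd$ is flat.

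The right adjoint $\pi_{S\ast}$ of the evaluation $\pi_S\colon \ddd \lra \Mod(\bbb(S))$ is left exact and preserves injectives. On objects killed by $\MMM$, it is the right adjoint of the cover $L^S$ of $\ccc$. By Lemma \ref{lemaffine}, $\pi_S$ is a lift of $L^S$. In particular $\pi_{S\ast}$ is exact, and the functors $q_i^{\ast} = \pi_{\{i\}}$ are lifts of $p$. Form the categories $\mmm_S$ for these four lifts.

For $N \in \Mod(\bbb(S))$ and $i \in S$, we have $\pi_{S\ast}N \cong q_{i\ast}(N|_{\bbb(\{i\})})$, which is a $T_i$-module. So $\pi_{S\ast}$ defines an exact functor
$$\Theta_S\colon \Mod(\bbb(S)) \lra \mmm_S.$$
These functors are coherently compatible with restriction of scalars, because the $\pi_S$ are coherently compatible with its left adjoints. On objects killed by $\MMM$, the functor $\Theta_S$ is the identity of $\Mod(\nnn_p(S))$. By Lemma \ref{lemnak}(2), it is an equivalence.

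Finally, every finitely generated projective $\bbb(S)$-module is representable, since its reduction is. Passing to left adjoints and to finitely generated projectives, we obtain from the $\Theta_S$ the required equivalence of twisted deformations.
\end{proof}

\begin{theorem}\label{thmmain}
Let $\ccc$ be a $k$-linear Grothendieck category with a cover. Then $\ccc$ has a rigid cover. For every rigid cover $p$, with coring $(\AAA,C)$, the nerve $\nnn_p$ is a geometric prestack on a finite poset with binary meets, and $\Qch(\nnn_p) \cong \ccc$. For every $R$, there are bijections
\begin{align*}
\Def_{\mathrm{tw}}(\nnn_p) &\lra \Def_{\mathrm{ab}}(\ccc), & \bbb &\longmapsto \Qch(\bbb),\\
\Def_{\mathrm{alg}}(\AAA,C) &\lra \Def_{\mathrm{ab}}(\ccc), & (\BBB,\bar{C}) &\longmapsto \Comod(\bar{C}).
\end{align*}
In particular, every deformation of $\ccc$ has a cover.
\end{theorem}

\begin{proof}
By Theorem \ref{thmrefine}, Proposition \ref{propdes} and Corollary \ref{corrigid}, only the first bijection remains to be proved. The map is well defined by Proposition \ref{propnerve}(2). If $\ddd$ is a deformation of $\ccc$, then $p$ has a lift $q$ by Theorem \ref{thmobs}(1), and $\ddd \cong \Qch(\nnn_q)$ by Proposition \ref{propnerve}(1). So the map is surjective.

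Suppose that $\bbb$ also satisfies $\Qch(\bbb) \cong \ddd$. By Proposition \ref{propnerve}(2), $\bbb$ is the nerve of four lifts of $p$ to $\ddd$. By Theorem \ref{thmobs}(2), each of them is equivalent to $q$. Hence their monads are isomorphic to $q_{\ast}q^{\ast}$, by isomorphisms inducing the identity on $p_{\ast}p^{\ast}$. It follows that $\bbb \cong \nnn_q$ as twisted deformations.
\end{proof}

\begin{corollary}
Let $X$ be a quasi-compact algebraic stack over $k$ with affine diagonal. There is a geometric presheaf of algebras $\aaa$ on the poset $\uuu$ with $\Qch(\aaa) \cong \Qch(X)$, such that \eqref{eqpsi} is a bijection for every $R$. In particular, the second Gerstenhaber--Schack cohomology group of $\aaa$ classifies the first order deformations of $\Qch(X)$.
\end{corollary}

\begin{proof}
Let $p$ be a rigid refinement of the cover in Example \ref{exstack}. Then $p^{\ast}\ooo_X$ is free of rank one, so $L^S\ooo_X$ is a finitely generated projective generator of $\mmm_S$. The algebras $\aaa(S) = \mathrm{End}(L^S\ooo_X)$ form a presheaf, and $\nnn_p(S)$ is the category of finitely generated projective $\aaa(S)$-modules.

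Passing to finitely generated projectives gives a bijection $\Def_{\mathrm{tw}}(\aaa) \to \Def_{\mathrm{tw}}(\nnn_p)$. Its inverse takes the full subcategories of lifts of the objects $L^S\ooo_X$, such lifts being unique up to isomorphism. Now apply Theorem \ref{thmmain} and \cite[Thm.~2.21]{DLL}.
\end{proof}

\section{A deformation without points}\label{seccounter}

By a \emph{point} of a Grothendieck category $\ddd$ we mean a non-zero exact $k$-linear functor $\ddd \lra \Mod(k)$ which preserves direct sums. If $\bbb$ is a geometric prestack and $\Qch(\bbb) \neq 0$, then one of the functors $M \mapsto M_U(b)$ is a point. Likewise, a non-zero category with a cover has a point. In this section we prove the following.

\begin{theorem}\label{thmcounter}
Over every field $k$, there is a geometric presheaf of algebras $\aaa$ on a finite poset with binary meets such that $\Qch(\aaa)$ is non-zero and has a flat first order deformation $\ddd$ without points. Consequently, there is no geometric prestack $\aaa'$ with $\Qch(\aaa') \cong \Qch(\aaa)$ whose twisted deformations yield all abelian deformations of this category.
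\end{theorem}

For an example of a similar flavour in topos theory, see \cite{Mar}. Our category consists of torsion modules on an ind-scheme, and $\ddd$ is a twist by a gerbe. We choose the base ring so that flat modules are free, which will force any point to trivialize the gerbe.

\subsection{The category}\label{parring}
We use two results of Mitchell \cite{Mit}. First, on inverse systems of vector spaces indexed by the ordinal $\omega_3$, we have $\lim^4 \neq 0$ and $\lim^5 = 0$. Second, derived limits are unchanged by pulling back along a cofinal order preserving map of directed sets.

By the first result, $\lim^4$ is right exact and non-zero. So it is non-zero on some direct sum of the standard projective systems, which have value $k$ up to some index and $0$ beyond it. Such a sum has injective transition maps. We thus obtain a decreasing chain of vector spaces $(K_{\alpha})_{\alpha < \omega_3}$ with $\lim^4 K_{\alpha} \neq 0$.

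Define a commutative $k$-algebra
$$A = k \oplus \mathfrak{n}, \qquad \mathfrak{n} = \bigoplus_{\alpha < \omega_3} kt_{\alpha} \ \oplus\ K_0 \ \oplus\ \bigoplus_{\alpha < \omega_3} K_0/K_{\alpha}.$$
Here $t_{\alpha}v$ is the class of $v \in K_0$ in $K_0/K_{\alpha}$, and all other products of summands of $\mathfrak{n}$ vanish. Since $\mathfrak{n}^3 = 0$, all flat $A$-modules are free.

For a non-empty finite subset $\lambda \subseteq \omega_3$, define $N_{\lambda}$ and $M_{\lambda}$ by the exact sequence
$$0 \lra N_{\lambda} \lra A \xrightarrow{(t_{\alpha})_{\alpha \in \lambda}} A^{\lambda} \lra M_{\lambda} \lra 0.$$
This is a sequence of inverse systems in $\lambda$. The two middle systems have no higher derived limits: the first is constant, and the second is a product of eventually constant systems. The system $N_{\lambda}$ is the direct sum of $K_{\max \lambda}$ and a constant system. Therefore
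\begin{equation}\label{eqlim}
{\lim}^2 M_{\lambda} \cong {\lim}^4 N_{\lambda} \cong {\lim}^4 K_{\alpha} \neq 0.
\end{equation}

Let $Q$ be the free $A$-module with basis $(e_{\alpha})_{\alpha < \omega_3}$, and define $\tau\colon Q \to A$ by $\tau(e_{\alpha}) = t_{\alpha}$. Consider the left exact endofunctor
$$H(M) = \Ker(1 \otimes \tau\colon M \otimes_A Q \to M) = \mathrm{colim}_{\lambda}\, \Hom_A(M_{\lambda},M)$$
of $\Mod(A)$. Let $\ccc$ be the category of $A$-modules $M$ with an $A$-linear map $\rho\colon M \to M \otimes_A Q$ such that
\begin{equation}\label{eqrho}
(1 \otimes \tau)\rho = 0, \qquad (\rho \otimes 1)\rho = 0.
\end{equation}
Equivalently, $\rho$ is a map $M \to HM$ with $H(\rho)\rho = 0$. We regard $\Mod(A)$ as the subcategory of $\ccc$ where $\rho = 0$.

\subsection{The presheaf}

\begin{proposition}\label{proppresheaf}
There is a geometric presheaf of algebras $\aaa$ on a finite poset with binary meets such that $\Qch(\aaa) \cong \ccc$.
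\end{proposition}

\begin{proof}
We first express \eqref{eqrho} through group relations. Let $B = A \oplus Q$ with $Q^2 = 0$. A $B$-linear automorphism $g$ of $M \otimes_A B$ has the form $g_0 + \rho$, with $g_0 \in \mathrm{Aut}_A(M)$ and $\rho\colon M \to M \otimes_A Q$. For a morphism of $A$-algebras $f\colon B \to B'$, write $f(g)$ for the induced automorphism of $M \otimes_A B'$. We use the following morphisms, all of which are flat.
\begin{itemize}
\item Write $Q \cong Q \oplus Q$. The matrices $\left(\begin{smallmatrix} 1 & 1 \\ 1 & 0 \end{smallmatrix}\right)$ and $\left(\begin{smallmatrix} 0 & -1 \\ -1 & 1 \end{smallmatrix}\right)$ are automorphisms of $Q$ with sum $1$. They define automorphisms $\sigma$ and $\sigma'$ of $B$.
\item The unipotent map $x \mapsto x + \tau(x)e_0$ on $Q$ defines an automorphism $\upsilon$ of $B$.
\item Let $i_1, i_2\colon B \to B \ast_A B$ be the inclusions into the coproduct of $A$-algebras. This coproduct has a basis of alternating words, so it is free over each factor.
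\end{itemize}
Consider the relations
\begin{equation}\label{eqrel}
\sigma(g)\sigma'(g) = g, \qquad \upsilon(g) = g, \qquad i_1(g)i_2(g) = i_2(g)i_1(g).
\end{equation}
The first holds if and only if $g_0 = 1$. Given this, the second says $(1 \otimes \tau)\rho = 0$. The third says $(\rho \otimes 1)\rho = 0$, because the quadratic terms of its two sides lie in different summands. So $\ccc$ is the category of pairs $(M,g)$ satisfying \eqref{eqrel}.

We now define a finite category $\uuu_0$ and a geometric presheaf on it. There are objects $v$ and $e$, carrying the algebras $A$ and $B$. There are two arrows $a_0,a_1\colon e \to v$, both inducing the inclusion $A \subseteq B$. Write each of the three relations as
$$f_1(g)^{\pm 1} \cdots f_n(g)^{\pm 1} = 1, \qquad f_m\colon B \lra B'.$$
For this relation, add an object $r$ carrying $B'$, arrows $s_m\colon r \to e$ inducing $f_m$, and arrows $c_m\colon r \to v$ for $m \in \mathbb{Z}/n$. The pair $(a_0s_m,a_1s_m)$ is defined to be $(c_{m-1},c_m)$ if the $m$-th exponent is $+1$, and $(c_m,c_{m-1})$ otherwise.

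A descent datum $(M_U,\varphi_u)$ on $\{v,e\}$ amounts to the module $M = M_v$ with the automorphism $g = \varphi_{a_0}^{-1}\varphi_{a_1}$. An extension to $r$ amounts to isomorphisms $\varphi_{c_m}\colon M \otimes_A B' \to M_r$ with $\varphi_{c_m} = \varphi_{c_{m-1}}f_m(g)^{\pm 1}$. It exists if and only if the relation holds, and it is then unique up to unique isomorphism. So the descent category is $\ccc$.

It remains to replace $\uuu_0$ by a poset with meets. The non-degenerate simplices of the nerve of $\uuu_0$ form a finite poset, in which we place a simplex below its faces. Taking the first vertex is a functor from this poset to $\uuu_0$. Pulling back the presheaf along this functor does not change the descent category: the vertices give the modules, the edges give the maps $\varphi_u$, the triangles give the cocycle condition, and the module on any simplex is determined by its first vertex.

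Subdividing a second time, we obtain the poset of non-empty chains in a finite poset, ordered by reverse inclusion. Two chains with a common lower bound have a meet, namely their union. Finally, we adjoin a least element carrying the zero algebra.
\end{proof}

\subsection{The deformation}
Put $\JJJ = \Inj(\Mod(A))$. The forgetful functor $\ccc \to \Mod(A)$ has the right adjoint
$$E(V) = V \oplus HV, \qquad \rho(v,h) = (h,0) \in HV \oplus H^2V.$$
For $V \in \JJJ$, the object $E(V)$ is injective. Conversely, let $E \in \ccc$ be injective and put $V = \Ker(\rho)$. Then $V \in \JJJ$, since $\Ker(\rho)$ is right adjoint to the inclusion $\Mod(A) \subseteq \ccc$. By \eqref{eqrho}, $\Ker(\rho)$ is essential in every object. So $E$ and $E(V)$ are both injective hulls of $V$.

Thus $\Inj(\ccc)$ is equivalent to the category $\III$ with the objects of $\JJJ$ and
$$\III(V,V') = \JJJ(V,V') \oplus X(V,V'), \qquad X(V,V') = \Hom_A(HV,V'),$$
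with composition $(g,y)(f,x) = (gf,\ gx + yH(f))$. The $\JJJ$-bimodule $X$ is contained in the bimodule $Y(V,V') = \Hom_k(HV,V')$.

\begin{lemma}\label{lemcocycle}
There is a normalized Hochschild $2$-cocycle $\phi$ on $\JJJ$ with values in $X$ whose class in $HH^2(\JJJ,Y)$ is non-zero.
\end{lemma}

\begin{proof}
The filtered colimit $H$ has the standard resolution
$$F_n = \bigoplus_{\lambda_0 \subseteq \cdots \subseteq \lambda_n} \Hom_A(M_{\lambda_0},-).$$
Since the objects of $\JJJ$ are injective, the bimodules $X^n(V,V') = \Hom_A(F_nV,V')$ form a resolution of $X$. Similarly, the bimodules $Y^n(V,V') = \Hom_k(F_nV,V')$ form a resolution of $Y$.

Let $\Pi^n = \prod_{\lambda_0 \subseteq \cdots \subseteq \lambda_n} M_{\lambda_0}$ be the standard complex computing $\lim^n M_{\lambda}$. Evaluation gives chain maps
$$\Pi^{\bullet} \lra HH^0(\JJJ,X^{\bullet}) \lra HH^0(\JJJ,Y^{\bullet}).$$
By Lemma \ref{lemhoch}(1), the composite is an isomorphism and the $Y^n$ are acyclic. Passing to total Hochschild complexes, we obtain maps
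$${\lim}^2 M_{\lambda} \lra HH^2(\JJJ,X) \lra HH^2(\JJJ,Y)$$
whose composite is an isomorphism. Now use \eqref{eqlim}.
\end{proof}

Define a linear deformation $\bar{\III} = \III[\epsilon]$ by extending the formula
\begin{equation}\label{eqcomp}
(g,y)(f,x) = (gf,\ gx + yH(f) + \epsilon\phi(g,f))
\end{equation}
bilinearly over $k[\epsilon]$. Associativity is the cocycle condition. By (D2), there is a flat deformation $\ddd$ of $\ccc$ with an equivalence $\bar{E}\colon \bar{\III} \lra \Inj(\ddd)$ lifting $E$.

\begin{proof}[Proof of Theorem \ref{thmcounter}]
By Proposition \ref{proppresheaf}, it suffices to show that $\ddd$ has no points.

We first describe the objects $\bar{E}(V)$. As for any abelian category with enough injectives, $D \mapsto \ddd(D,\bar{E}(-))$ is an exact anti-equivalence from $\ddd$ onto the finitely presented functors on $\bar{\III}$. For $M \in \Mod(A)$, consider the functor $h_M(V) = \Hom_A(M,V)[\epsilon]$, on which $(f,x)$ acts through $f$. Both $\epsilon h_M$ and $h_M/\epsilon h_M$ are isomorphic to $\ddd(M,\bar{E}(-))$. So $h_M$ is finitely presented, and it corresponds to an object $\iota M \in \ddd$.

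We obtain a $k$-linear functor $\iota\colon \Mod(A) \lra \ddd$ with natural exact sequences
\begin{equation}\label{eqiota}
0 \lra M \lra \iota M \lra M \lra 0,
\end{equation}
where $\epsilon$ acts on $\iota M$ as the composite $\iota M \to M \to \iota M$. In particular, $\iota$ is exact and preserves direct sums.

By \eqref{eqcomp}, there is an exact sequence $0 \to h_{HV} \to \bar{\III}(V,-) \to h_V \to 0$ for $V \in \JJJ$. It corresponds to an exact sequence
\begin{equation}\label{eqE}
0 \lra \iota V \lra \bar{E}(V) \lra \iota HV \lra 0.
\end{equation}
For $f \in \JJJ(V,V')$, the morphism $\bar{E}(f,0)$ induces $\iota f$ and $\iota Hf$ on the outer terms. For $x \in X(V,V')$, the morphism $\bar{E}(0,x)$ is the composite $\bar{E}(V) \to \iota HV \xrightarrow{\iota x} \iota V' \to \bar{E}(V')$.

Now suppose that $G$ is a point of $\ddd$. Its restriction to $\Mod(A)$ is $-\otimes_A W$ for a flat, hence free, $A$-module $W$. Every object of $\ddd$ has a finite filtration with subquotients in $\Mod(A)$, so $W \neq 0$. Similarly $G\iota = -\otimes_A \bar{W}$ for an $A[\epsilon]$-module $\bar{W}$. By \eqref{eqiota} and the freeness of $W$, we have $\bar{W} \cong W[\epsilon]$. So we can choose $w \in \bar{W}$ and an $A$-linear map $\ell\colon \bar{W} \to A$ with $\ell(\epsilon w) = 1$.

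Apply $G$ to \eqref{eqE} and choose $k$-linear splittings
$$G\bar{E}(V) = (V \otimes_A \bar{W}) \oplus (HV \otimes_A \bar{W}).$$
With respect to these splittings,
$$G\bar{E}(f,0) = \begin{pmatrix} f \otimes 1 & s(f) \\ 0 & Hf \otimes 1 \end{pmatrix}, \qquad G\bar{E}(0,\epsilon x) = \begin{pmatrix} 0 & x \otimes \epsilon \\ 0 & 0 \end{pmatrix},$$
where $s(f)$ is a $k$-linear map depending $k$-linearly on $f$. By \eqref{eqcomp},
$$(g \otimes 1)s(f) + s(g)(Hf \otimes 1) = s(gf) + \phi(g,f) \otimes \epsilon.$$
Define $\psi(f) \in Y(V,V')$ by $\psi(f)(h) = (1 \otimes \ell)\bigl(s(f)(h \otimes w)\bigr)$. The last equation gives
$$g\psi(f) - \psi(gf) + \psi(g)H(f) = \phi(g,f).$$
So $\phi$ is a coboundary with values in $Y$. This contradicts Lemma \ref{lemcocycle}.
\end{proof}

\end{document}
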